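# Markovian tilings of the hyperbolic plane: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien and Werner proved that there is a unique complete, Möbius-invariant, Markovian ideal triangulation of the hyperbolic plane. We show that the conditional independence in their Markov property is superfluous, and we prove existence and uniqueness for every invariant distribution of convex tiles with geodesic boundary. We then drop completeness and classify all invariant Markovian packings by such tiles, in every dimension. We also obtain the Curien–Werner triangulation as a limit of triangulations with independent shears.

## 1. Introduction

### Previous results

Curien and Werner [CW] proved that exactly one Möbius-invariant random ideal triangulation covers almost all of the hyperbolic plane $\mathbb H$ and has the following Markov property. If $(abc)$ is the triangle containing the origin, then:

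1. the parts beyond its three sides are conditionally independent;
2. given $(b,c)$, the part beyond $(bc)$ is independent of $a$.

They sketched an extension to ideal polygons with finitely many sides, and stated without proof that "complete" can be weakened to "dense". They noted that independent thinning gives non-complete examples. They also asked for discrete models converging to their triangulation (their Question 2).

I know of no later improvement of this theorem; see [C] for a survey. Kenyon [Ke] and Abert et al. [A+] build invariant objects by gluing blocks face to face along geodesic boundaries, but do not classify Markovian ones.

### Definitions

Let $G=\mathrm{PSL}_2(\mathbb R)$ and fix $o\in\mathbb H$. Half-planes are open, and $h^*$ is the half-plane opposite to $h$. The *arc* of $h$ is its open arc at infinity.

A *tile* is a nonempty open convex set $T\neq\mathbb H$ whose boundary is a union of complete geodesics, its *sides*. It may have infinitely many sides and infinite area. The half-planes beyond its sides are its *lobes*, and $L(T)$ is the set of lobes.

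A *packing* $\omega$ is a set of disjoint tiles. It is *dense* if their union is dense, and *complete* if their union has full measure. We write $T(z)$ for the tile containing $z$, or $\emptyset$ if there is none. We write $\omega_h$ for the set of tiles of $\omega$ inside $h$.

For a $G$-invariant random packing, consider the measure $\mathbb E\sum_{h\in L(T(o))}\delta_{(h,\omega)}$, where $L(\emptyset)$ is empty. For triangles this amounts to choosing a uniform side of $T(o)$. Under this measure, define:

* **(M)** Given $h$, the inside $\omega_h$ is independent of the whole outside $\omega_{h^*}$.
* **(W)** Given $h$, the inside $\omega_h$ is independent of the single tile $T(o)$.

For complete triangulations, (M) is the property of [CW], while (W) is item 2 alone.

A *tile measure* is a $G$-invariant measure $J$ on tiles with $|J|:=J(o\in T)<\infty$. Examples are:

* the invariant measure $\nu$ on ideal triangles, normalised by $|\nu|=1$;
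* the invariant measure on the translates of the universal cover of any compact hyperbolic surface with nonempty geodesic boundary.

The *intensity* $\mathbb E\sum_{T\in\omega}\delta_T$ of an invariant packing is a tile measure $J$. The packing is a.s. complete if and only if $|J|=1$.

Fix an invariant Radon measure $\lambda\ne0$ on half-planes. Define the *side intensity* $s(J)\in[0,\infty]$ by
$$\int\sum_{h\in L(T)}\delta_h\,J(dT)=s(J)\lambda .$$

### New results

**Theorem 1.** *For every tile measure $J$ with $|J|=1$, there is exactly one law $P_J$ of an invariant packing with intensity $J$ that satisfies (W). It satisfies (M). Moreover, every dense invariant packing, Markovian or not, is complete.*

In particular, **the Curien–Werner triangulation $P_\nu$ is the only dense invariant triangulation satisfying item 2.**

The *gaps* of a nonempty packing are the components of the complement of the closure of its union. They are again tiles.

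**Theorem 2.** *Send a packing to the intensities $(J,K)$ of its tiles and of its gaps. This gives a bijection from the laws of a.s. nonempty invariant packings satisfying (M) onto the pairs of tile measures with*
$$J\ne0,\qquad |J|+|K|=1,\qquad s(K)\le s(J).$$
*In particular, the nonempty invariant Markovian triangulations, complete or not, are parametrised by the tile measures $K$ with $|K|<1$.*

The theorem of [CW] is the case $(\nu,0)$. Their thinned examples are $(p\nu,(1-p)\nu)$. Thinning with a random $p$ satisfies (W) but not (M), so (W) cannot replace (M) in Theorem 2.

The *midpoint* of a side of an ideal triangle is the foot of the perpendicular from the opposite vertex. The *shear* of two adjacent triangles is the signed distance from the midpoint of the first to that of the second, along their common side oriented anticlockwise around the first. It is symmetric in the two triangles.

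For a law $\mu$ on $\mathbb R$, define $\omega^\mu$ as follows. Sample a triangle from $\nu$ restricted to $\{o\in T\}$, and repeatedly glue triangles to all free sides, with independent shears of law $\mu$.

**Theorem 3.** *If the random walk with step law $\mu$ is recurrent, then $\omega^\mu$ is locally finite, complete and invariant. If the $\mu_n$ are recurrent and $\|\mu_n*\delta_t-\mu_n\|_{TV}\to0$ for every $t$, then $\omega^{\mu_n}$ converges in law to $P_\nu$.*

For example, $\mu_n$ may be the law of $nX$, where $X$ is centred and has a density. This gives an answer to Question 2 of [CW].

In $\mathbb H^d$ the same definitions make sense, with hyperplanes as sides and $G=\mathrm{Isom}^+(\mathbb H^d)$.

**Theorem 4.** *For $d\ge3$, every tile measure on $\mathbb H^d$ has $s(J)<\infty$, and Theorem 2 holds.*

The Poisson "accordion" and the reduction to finite trees of tiles are ideas from [CW]. No result of [CW] is used in the proofs.

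## 2. Preliminaries

The lobes of a tile have disjoint arcs, so the number of sides meeting a given ball is uniformly bounded.

Give tiles the locally compact topology of local Hausdorff convergence of closures. A compact set of tiles is covered by finitely many open sets $\{T\ni z\}$, so it contains boundedly many tiles of any packing. Hence packings, viewed as counting measures with the vague topology, form a compact metrisable space on which $G$ acts continuously. This is the topology in Theorem 3.

Given measurable functions $f_z$ from tiles to $[0,1]$, set $f_z(\emptyset)=0$. For finite $Z\subset\mathbb H$, put
$$\Phi_Z(\omega)=\prod_{z\in Z}f_z(T(z)).$$
The expectations of countably many such functionals determine the law of a packing.

In the upper half-plane model, let $h_0=\{|z|>1\}$. Its stabiliser $H$ is the group of translations along $\partial h_0$. Both $G$ and $H$ are unimodular, and $\lambda$ is invariant under $h\mapsto h^*$.

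We use two standard facts on invariant disintegration (see [Ka]). Let $E$ be a standard Borel space.

* A σ-finite measure on $G\times E$ that is invariant under left translation of the first coordinate is the product of Haar measure and a σ-finite measure.
* If $G$ acts measurably on $E$, a σ-finite invariant measure on pairs $(h,e)$ can be written uniquely as $\lambda(dh)M_h(de)$, with $M_h$ σ-finite and *equivariant*: $M_{gh}=gM_h$.

Thus a tile measure $J\neq0$ defines equivariant measures $N_k=N_k^J$ by
$$\int J(dT)\sum_{k:\,k^*\in L(T)}f(k,T)=\int\lambda(dk)\int N_k(dT)\,f(k,T).\tag{1}$$
The measure $N_k$ is carried by the tiles in $k$ having $\partial k$ as a side. Its mass is $s(J)$. Write $N=N_{h_0}$.

For each $z$, (1) gives $N_k(z\in T)<\infty$ for a.e. $k$. By Fubini and equivariance,
$$N(z\in T)<\infty\quad\text{for a.e. }z.\tag{2}$$

Let $S$ be the semigroup of maps $a(z)=r_az+x_a$ with $|x_a|\le r_a-1$. Through $a\mapsto ah_0$, we identify $S$ with the half-planes in $h_0$ whose arc contains $\infty$.

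**Lemma 5.** *$N$-almost every tile has a lobe $a_Th_0$ with $a_T\in S$ and $r_{a_T}>1$. The image $\Pi$ of $N$ under $T\mapsto a_T$ satisfies $\int\min(1,r-1)\,d\Pi<\infty$.*

*Proof.* Let $\gamma$ be a unit-speed geodesic. The sets $\{T\supset\gamma(t,\infty)\}$ increase with $t$ and all have the same finite $J$-measure. So $\gamma$ leaves $J$-almost every tile that it enters.

Let $\ell(T)$ be the length of $\gamma\cap T$. The $J$-integral of $\min(1,\ell)$ over the tiles entered during $[0,1]$ is at most $\int_0^2J(\gamma(t)\in T)\,dt=2|J|$. By (1), there is a half-plane $k$ entered by $\gamma$ such that $\ell<\infty$ $N_k$-a.e. and $\int\min(1,\ell)\,dN_k<\infty$.

Move $k$ to $h_0$ and $\gamma$ to an upward vertical line, at abscissa $c$ with $|c|<1$. The exit lobe is then $a_Th_0$. The exit height $y$ satisfies
$$y^2=r^2-|x-c|^2\ge r^2-(r-1+|c|)^2\ge r(1-|c|^2).$$
The entry height is $(1-|c|^2)^{1/2}$, so $\ell\ge\frac12\log r$. ∎

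**Lemma 6.** *If $J$ charges tiles having two sides with a common endpoint, then $\Pi(a(1)>1)=\Pi(a(-1)<-1)=\infty$. In particular $s(\nu)=\infty$.*

*Proof.* Orient the sides anticlockwise. The common endpoint is initial for one side and terminal for the other. So, by (1), $N$ charges the tiles with a second side ending at $-1$, and also those with a second side ending at $1$.

For the first family, the other endpoint of the second side has a nonzero $H$-invariant distribution on the arc of $h_0$. The group $H\cong\mathbb R$ acts simply transitively on this arc, so the subarc $(1,\infty)$ has infinite mass. When the endpoint lies there, it equals $a_T(1)$. The second family is treated in the same way. ∎

For an invariant packing with nonzero intensity, define the σ-finite Campbell measure
$$C=\mathbb E\sum_{T\in\omega}\sum_{h\in L(T)}\delta_{(h,T,\omega)}.$$

**Lemma 7.** *Property (W) holds if and only if there is an equivariant family of probability laws $\sigma_h$ such that, under $C$, the law of $\omega_h$ given $(h,T)$ is $\sigma_h$. The same is true for (M), with conditioning on $(h,T,\omega_{h^*})$.*

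*Proof.* For "if", restrict $C$ to $\{o\in T\}$.

For "only if", let $Y$ be $T$ in the case of (W), and $(T,\omega_{h^*})$ in the case of (M). Write $C=\lambda(dh)C_h$. By invariance and Fubini, for a.e. $z$ the restriction of $C_{h_0}$ to $\{z\in T\}$ is finite and makes $\omega_{h_0}$ independent of $Y$. When this restriction is nonzero, let $\sigma^z$ be the normalised law of $\omega_{h_0}$.

Let $O$ be the union of the open balls $B$ with $C_{h_0}(B\subset T)>0$. For a.e. $z$ in such a ball, $\sigma^z$ is the law of $\omega_{h_0}$ on the event $\{B\subset T\}$. So $\sigma^z$ is locally a.e. constant on $O$.

The set $O$ is $H$-invariant. By convexity of tiles, it contains the open perpendicular segment from any of its points to $\partial h_0$. Hence $O$ is connected, and $\sigma^z$ is a.e. equal to a single law $\sigma$.

Countably many of the events $\{z\in T\}$ cover everything, so $\sigma$ is the conditional law of $\omega_{h_0}$ given $Y$. It is $H$-invariant because $C_{h_0}$ is. Put $\sigma_{gh_0}=g\sigma$. ∎

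The next lemma is a form of involution invariance [AL].

**Lemma 8.** *Let $m$ be a σ-finite measure on pairs $(T,\mathcal S)$, where $\mathcal S$ is a packing with a measurably defined connected graph structure and $T\in\mathcal S$. Suppose that $\int\sum_{T'\sim T}\delta_{(T,T',\mathcal S)}\,dm$ is symmetric in $T,T'$. If $\mathcal S$ covers $x$ and $y$ $m$-a.e., then $\mathcal S$ has the same distribution under $m|_{\{x\in T\}}$ and under $m|_{\{y\in T\}}$.*

*Proof.* Take a finite measure $\bar m$ equivalent to the $\mathcal S$-marginal of $m$. Then $m$ has a density $p(\mathcal S,T)$ with respect to $\bar m$ times counting measure on $\mathcal S$. Symmetry gives $p(\mathcal S,T)=p(\mathcal S,T')$ for neighbours. By connectedness, $p=p(\mathcal S)$. Both distributions equal $p\,\bar m$. ∎

## 3. Uniqueness in Theorem 1

Fix $J$ with $|J|=1$. A tile $T\subset h$ has exactly one lobe containing $h^*$. The half-plane opposite to that lobe is the *base* $b(T)\subset h$. The other lobes are the *forward* lobes.

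A *filling* of $h$ is a random packing in $h$ that covers almost all of $h$. It is *factorised* if its intensity has the form
$$I(dT)=\int U(dk)\,N_k(dT)$$
for some measure $U$ on half-planes $k\subset h$.

**Proposition 9.** *For a factorised filling, $U$ and $I$ are determined by $J$ and $h$. We denote them by $U_h$ and $I_h$.*

*Proof.* It suffices to determine $U$ on the half-planes whose arc contains a given point $\xi$, for countably many $\xi$. So take $h=h_0$ and $\xi=\infty$, and restrict $U$ to $S$.

A tile with base $ah_0$, where $a\in S$, a.s. has a lobe $abh_0$ with $b\in S$. The pairs $(a,b)$ have intensity $U\otimes\Pi$. The intervals $(\log r_a,\log r_{ab})$ are disjoint, so for $\rho>1$,
$$U(r\le\rho)\int\min(1,\log r)\,d\Pi\le1+\log\rho .$$
Thus $U(r\le\rho)<\infty$.

Let $F$ be Lipschitz on $S$ in the coordinates $(r,x)$, and zero for $r\ge\rho$. We claim that a.s.
$$\sum_{(a,b)}\big(F(ab)-F(a)\big)=-F(\mathrm{id}).\tag{3}$$
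By Fubini, choose $c\in(-1,1)$ such that almost all of the vertical ray in $h_0$ above $c$ is covered. The tiles meeting this ray are exactly those with base in $S$. The geodesic $\partial(ah_0)$ meets it at the height $y$ given by
$$y^2=(c-a(-1))\,(a(1)-c).$$
Both factors are at least $1-|c|$, and both increase along the nested family of sides crossing the ray. So along this family, including $\partial h_0$, $F$ is a Lipschitz function of $y^2$ that vanishes for large $y$. Extend it linearly across the covered intervals, and then by continuity. The extension is Lipschitz and the intervals have full measure, which proves (3).

We have
$$|F(ab)-F(a)|\le c_0\mathbf 1_{r_a\le\rho}\min(1,r_b-1),$$
where $c_0$ depends only on $\rho$ and the Lipschitz constant. By Lemma 5 we may take expectations in (3):
$$\int U(da)\int\big(F(ab)-F(a)\big)\,\Pi(db)=-F(\mathrm{id}).\tag{4}$$

For small $\varepsilon>0$, let $\Pi_\varepsilon$ be the restriction of $\Pi$ to $\{r>1+\varepsilon\}$, with mass $q_\varepsilon\in(0,\infty)$. Put $V_\varepsilon=\sum_{n\ge0}q_\varepsilon^{-n-1}\Pi_\varepsilon^{*n}$. Then
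$$V_\varepsilon(r\le\rho)\le\rho\int r^{-1}dV_\varepsilon=\frac{\rho}{\int(1-r^{-1})\,d\Pi_\varepsilon},$$
which stays bounded as $\varepsilon\downarrow0$.

Let $f$ be Lipschitz on $S$ and zero for $r\ge\rho$. The functions $F_\varepsilon(a)=\int f(ab)\,V_\varepsilon(db)$ are then uniformly Lipschitz and zero for $r\ge\rho$. They satisfy
$$\int\big(F_\varepsilon(ab)-F_\varepsilon(a)\big)\,\Pi_\varepsilon(db)=-f(a).$$
Substituting $F_\varepsilon$ in (4) gives
$$|U(f)-V_\varepsilon(f)|\le c_0\,U(r\le\rho)\int_{r\le1+\varepsilon}(r-1)\,d\Pi\longrightarrow0 .$$
So $U(f)$ depends only on $\Pi$. ∎

Say that a tile $T\subset h$ *splits* a finite set $Z$ if $Z\subset b(T)\setminus\partial T$ and $Z$ is not contained in a single lobe of $T$.

**Lemma 10.** *If a packing $\eta$ in $h$ is dense in $h$ and covers a finite nonempty set $Z$, then exactly one of its tiles splits $Z$.*

*Proof.* We start with an observation. Let $k\subset h$ be a half-plane whose boundary meets no tile. By density, there are tiles in $k$ containing points that tend to a point of $\partial k$. Their bases are contained in $k$, and therefore converge to $k$. So if $Z\subset k$, some base lies between $Z$ and $k$. This applies in particular to $k=h$.

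The bases containing $Z$ are nested, because their boundaries do not cross and they all miss $h^*$. The interior $k$ of their intersection is a half-plane containing the tiles that cover $Z$, and $\partial k$ meets no tile. By the observation, $k=b(T)$ for some tile $T$. By the observation and the minimality of $k$, no forward lobe of $T$ contains $Z$. So $T$ splits $Z$.

Any other tile whose base contains $Z$ is disjoint from $k$. It therefore has $k$, and hence $Z$, in a single lobe. ∎

Consequently, for a filling $\eta$ of $h$ and a nonempty finite $Z\subset h$,
$$\Phi_Z(\eta)=\sum_{T\in\eta}\mathbf 1_{T\text{ splits }Z}\prod_{z\in Z\cap T}f_z(T)\prod_{k\in L(T)}\Phi_{Z\cap k}(\eta_k).\tag{5}$$
Both sides vanish if $Z$ is not covered. Each set $Z\cap k$ is strictly smaller than $Z$.

Section 4.1 constructs a factorised filling of every half-plane, so $I_h$ is always defined. Put $m_h(\emptyset)=1$ and, recursively,
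$$m_h(Z)=\int I_h(dT)\,\mathbf 1_{T\text{ splits }Z}\prod_{z\in Z\cap T}f_z(T)\prod_{k\in L(T)}m_k(Z\cap k).\tag{6}$$
For given $f_z$, these numbers depend only on $J$.

Now let $\omega$ be invariant, with intensity $J$, and satisfy (W). Let $\sigma_y$ be the conditional law of $\omega_h$ under $C$, given the entire outside $y=(h,T,\omega_{h^*})$.

**Step 1: $\sigma_y$ is a factorised filling for $C$-a.e. $y$.** The idea is to apply (W) backwards, from a tile inside $h$.

Choose a measurable $w>0$ with $\int w(k,T)\,N_k(dT)=1$ for all $k$. For $\varphi,f\ge0$, exchanging the sums gives
$$\int\varphi(y)\sum_{T'\in\omega_h}f(T')\,dC=\mathbb E\sum_{T'\in\omega}\ \sum_{k:\,k^*\in L(T')}f(T')\,\Psi(k,\omega_{k^*}).$$
Here $\Psi$ is the sum of $\varphi(h,T,\omega_{h^*})$ over $T\in\omega_{k^*}$, with $h$ the lobe of $T$ containing $k$. It is a function of $(k,\omega_{k^*})$ because $h^*\subset k^*$.

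By Lemma 7 and (1), the right side equals
$$\int\lambda(dk)\,N_k(f)\,\sigma_{k^*}\big(\Psi(k,\cdot)\big).$$
It is therefore unchanged when $f(T')$ is replaced by $w(k,T')N_k(f)$. As $\varphi$ is arbitrary, the intensity $I_y$ of $\sigma_y$ satisfies, for a.e. $y$,
$$I_y(f)=\int I_y(dT')\,w(b(T'),T')\,N_{b(T')}(f).$$
Since $I_y(z\in T')\le1$ for each $z$, countably many $f$ suffice to make this an identity of measures. So $\sigma_y$ is factorised. By Proposition 9, $I_y=I_h$.

**Step 2: $\sigma_y(\Phi_Z)=m_h(Z)$ for $C$-a.e. $y$ with $Z\subset h$.** We use induction on $|Z|$. Insert (5) in $\int\varphi(y)\Phi_Z(\omega_h)\,dC$, and call the splitting tile $T'$.

For a forward lobe $k$ of $T'$, everything in the summand except $\Phi_{Z\cap k}(\omega_k)$ is determined by $(k,T',\omega_{k^*})$. By the induction hypothesis, we may replace that factor by $m_k(Z\cap k)$. Do this successively for the lobes meeting $Z$. Then $I_y=I_h$ and (6) give the claim.

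So, given everything outside a lobe $h$ of $T(o)$, the law of $\omega_h$ depends only on $J$ and $h$. This proves (M). It also shows that the lobes of $T(o)$ are filled independently given $T(o)$, with laws determined by $J$. The law of $T(o)$ is $J|_{\{o\in T\}}$. Hence $J$ determines the law of $\omega$. ∎

## 4. Existence in Theorem 1

### 4.1 Filling a half-plane

Let $(t_i,T_i)$ be a Poisson process of intensity $dt\otimes N$, with $t>0$. Write $a_{T_i}(z)=r_iz+x_i$, and put
$$R_t=\prod_{t_i\le t}r_i,\qquad X_t=\sum_{t_i\le t}R_{t_i-}\,x_i,\qquad A_t(z)=R_tz+X_t .$$
These converge by Lemma 5, and $R_t\to\infty$. The half-planes $A_th_0$ decrease, and $A_{t_i}=A_{t_i-}a_{T_i}$.

The tiles $A_{t_i-}T_i$ are disjoint. They form the *accordion* of $h_0$ aimed at $\infty$. The forward lobes of $A_{t_i-}T_i$ other than $A_{t_i}h_0$ are called *side lobes*.

The Euclidean area $\pi R_t^2/2$ of $(A_th_0)^*$ increases only by jumps. So the tiles and side lobes together cover almost all of $h_0$.

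For $\xi$ in the arc of $h$, define the accordion of $h$ aimed at $\xi$ using the unique element of $G$ that sends $(h_0,\infty)$ to $(h,\xi)$.

Start with this accordion. In each side lobe, put an independent accordion aimed at the midpoint of the lobe's arc as seen from $o$, and iterate. From the second generation on, the arc of a side lobe is at most half as long as that of its parent. So no point lies in side lobes of every generation, and the result is a filling of $h$. Call its law $\sigma^o_{h,\xi}$.

Apply the Mecke formula to each accordion and sum over generations. This gives two facts.

* The filling is factorised. The measure $U$ is the sum, over all accordions, of the expected occupation measures of their half-plane processes.
* Under the Campbell measure of a tile, its forward lobes $k$ are filled independently, with laws of the form $\sigma^o_{k,\xi'}$.

By (5), Proposition 9 and induction on $|Z|$, we get $\sigma^o_{h,\xi}(\Phi_Z)=m_h(Z)$. So $\sigma_h:=\sigma^o_{h,\xi}$ depends on neither $\xi$ nor $o$. Since $g\sigma^o_{h,\xi}=\sigma^{go}_{gh,g\xi}$, the family $(\sigma_h)$ is equivariant.

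### 4.2 Reversibility

**Lemma 11.** *The measure $\Gamma(dj,dk)=\lambda(dj)\,U_{j^*}(dk)$ on pairs of disjoint half-planes is symmetric.*

*Proof.* We first show that $U_h$ does not charge half-planes sharing exactly one endpoint with $h$. It suffices to treat the restriction of $U_{h_0}$ to $S$, which is $\mathbb E\int_0^\infty\delta_{A_t}\,dt$. Under the hypothesis of Lemma 6, both endpoints $A_t(\pm1)$ move immediately. Otherwise every jump moves both endpoints. In either case the claim follows.

The rest is Gelfand's trick. The measure $\Gamma$ is σ-finite and invariant. On $\{k=j^*\}$ it is a multiple of $\lambda$, hence symmetric.

The remaining pairs are at a distance $t>0$. Let $\tau$ be the half-turn about $o$, and let $j_t$ be the half-plane at distance $t/2$ from $o$ in a fixed direction. The map $(g,t)\mapsto(gj_t,g\tau j_t)$ parametrises these pairs bijectively. In these coordinates, $\Gamma$ is the product of Haar measure and a measure in $t$. The swap is $g\mapsto g\tau$, which preserves Haar measure. ∎

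### 4.3 Invariance

Define a σ-finite measure $\mathbf P$ on pairs $(T,\omega)$ by taking $T$ from $J$ and filling its lobes $h$ independently with laws $\sigma_h$. It is $G$-invariant and carried by complete packings. So each fixed point is covered $\mathbf P$-a.e.

Let $P^x$ be the law of $\omega$ under the probability measure $\mathbf P|_{\{x\in T\}}$. Then $gP^x=P^{gx}$. We show that $P^x=P^y$.

For distinct tiles $T,T'$, let $j\supset T$ and $k\supset T'$ be the disjoint half-planes bounded by their facing sides. Under $\int\sum_{T'\ne T}\delta_{(T,T',\omega)}\,d\mathbf P$, the pair $(T,T')$ has distribution
$$\int\Gamma(dj,dk)\,N_j(dT)\,N_k(dT').\tag{7}$$
This is symmetric by Lemma 11. Given the pair, the lobes of $T$ in $j$ and the lobes of $T'$ in $k$ are filled independently with the laws $\sigma$.

Fix a finite set $Z\ni x,y$. Call a tile *essential* if it meets $Z$, or if at least three of its lobes meet $Z$. Let $\mathcal S$ be the set of essential tiles. Declare two of them adjacent if $Z\subset j\cup k$.

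If $T\sim T'$, every essential tile lies in $j\cup k$. Indeed, any other tile has each of $j$ and $k$ inside a single lobe. So (7) gives the symmetry required in Lemma 8, for $\mathbf P$ restricted to $\{T\in\mathcal S\}$.

It remains to check that $\mathcal S$ is connected. Let $T,T''$ be essential, with $T''$ in the lobe $h$ of $T$. Then $Z$ meets both $h$ and $h^*$. The tile $T'\subset h$ that splits $Z\cap h$ is therefore essential and adjacent to $T$. Either $T''=T'$, or $T''$ lies in a forward lobe of $T'$. Such a lobe contains fewer points of $Z$ than $h$ does, and induction gives a path from $T$ to $T''$.

By Lemma 8, $(T(z))_{z\in Z}$ has the same law under $P^x$ and $P^y$. Hence $P_J:=P^x$ does not depend on $x$, and is invariant.

The measures $\mathbb E\sum_{T\in\omega}\delta_{(T,\omega)}$ and $\mathbf P$ agree on each set $\{x\in T\}$, so they are equal. Thus $P_J$ has intensity $J$ and satisfies (M). ∎

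Sections 2–4 apply unchanged when each tile carries one of two colours, on which $G$ acts trivially. We use this below.

## 5. Gaps

### 5.1 Invariant laminations have zero area

For a nonempty packing $\omega$, take the closure of its set of sides in the space of geodesics. This is a family of disjoint geodesics, the *leaves*, whose union $\Lambda$ is closed. The components of $\mathbb H\setminus\Lambda$ are tiles. They are the tiles of $\omega$, which we call *visible*, and the gaps. Together they form a two-coloured packing $\hat\omega$.

The following lemma is classical for laminations of a closed surface (see [BS]).

**Lemma 12.** *If $\omega$ is invariant, then $\Lambda$ a.s. has zero area.*

*Proof.* For $x\in\Lambda$, let $x^\pm$ be the points at distance $1$ from $x$ on its leaf. We claim that, for $f\ge0$,
$$\int_\Lambda\big(f(x^+)+f(x^-)\big)\,dx\ge2\cosh(1)\int_\Lambda f(x)\,dx.\tag{8}$$

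Partition the leaves into countably many Borel families, each crossing a fixed geodesic. It suffices to treat one family, and we may take that geodesic to be the imaginary axis.

The leaf through $ie^u$ has endpoints $-e^{u+v(u)}$ and $e^{u-v(u)}$. Disjointness makes $v$ a 1-Lipschitz function, which we extend to $\mathbb R$. Let $\psi(u,t)$ be the point at signed distance $t$ from $ie^u$ on the corresponding geodesic.

The map $\psi$ is locally Lipschitz, and it is injective on the parameters of our leaves. For a.e. $u$, its Jacobian is $|j_u(t)|$, where $j_u$ is the normal component of a Jacobi field. Thus $j_u''=j_u$, and
$$|j_u(t+1)|+|j_u(t-1)|\ge2\cosh(1)\,|j_u(t)|.$$
The area formula gives (8).

Let $p=\mathbb P(o\in\Lambda)$, and take $f$ with $\int f=1$. On $\{x\in\Lambda\}$, the direction of the leaf at $x$ is uniform. So the expectation of (8) reads $2p\ge2p\cosh1$. Hence $p=0$. ∎

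A dense packing has no gaps, so this **completes the proof of Theorem 1**. In general, it gives $|J|+|K|=1$. We now prove Theorem 2, in two cases.

### 5.2 The case $s(J)=\infty$

**Uniqueness.** Let $\omega$ satisfy (M), with the laws $\sigma_h$ of Lemma 7. When $\partial h$ is a leaf, $\hat\omega_h$ is a function of $(h,\omega_h)$.

First, *a.s. no visible tile shares a side with another tile of $\hat\omega$.* Let $N'_h$ be the sub-probability law, under $\sigma_h$, of the tile of $\hat\omega_h$ having $\partial h$ as a side. Counting adjacent pairs gives
$$s(J)\,\lambda(dh)\,N'_h\le\lambda(dh)\,N_h^{J+K}.$$
The right side is σ-finite and $s(J)=\infty$. Therefore $N'_h=0$.

Next, fix a boundary point $\xi$. Let $E$ be the event that $o$ lies in a gap $T$ and that $\xi$ lies in the arc of a lobe $h$ of $T$.

On $E$, the leaf $\partial h$ is not a side of a visible tile. It is thus a limit of sides of visible tiles lying in $h$. These tiles cut the ray $[o,\xi)$ in disjoint intervals that accumulate at its crossing point with $\partial h$. None of the intervals starts at that point.

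Let $E_\varepsilon\subset E$ be the event that some visible tile cuts the ray in an interval longer than $\varepsilon$, and that the ray leaves the first such tile. Let $h_\varepsilon$ be the lobe into which it leaves. As $\varepsilon\downarrow0$, we have $\mathbf 1_{E_\varepsilon}\to\mathbf 1_E$. On $E$, we also have $h_\varepsilon\uparrow h$ and $\omega_{h_\varepsilon}\to\omega_h$.

For a lobe $k$ of a visible tile, the event $E_\varepsilon\cap\{h_\varepsilon=k\}$ is determined by $(k,\omega_{k^*})$. On this event, so is $T$. Lemma 7 therefore gives, for bounded $\varphi$ and continuous $\Phi$,
$$\mathbb E\big[\mathbf 1_{E_\varepsilon}\varphi(T)\,\Phi(\omega_{h_\varepsilon})\big]=\mathbb E\big[\mathbf 1_{E_\varepsilon}\varphi(T)\,\sigma_{h_\varepsilon}(\Phi)\big].$$
By equivariance, $k\mapsto\sigma_k$ is weakly continuous. Let $\varepsilon\downarrow0$, and let $\xi$ range over a countable dense set. We find that, given the gap containing $o$, each of its lobes $h$ has $\omega_h\sim\sigma_h$.

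The same holds for visible tiles, by (M). So the coloured packing $\hat\omega$ satisfies (W). By Theorem 1, its law is the coloured $P_{J+K}$.

**Existence.** Given $(J,K)$, sample the coloured $P_{J+K}$ and let $\omega$ consist of the $J$-coloured tiles. It is invariant and satisfies (M).

Since $N^J$ has infinite mass, every accordion has $J$-coloured tiles at times accumulating at $0$. So $\omega$ is nonempty, and every side of the coloured packing is a limit of sides of $\omega$. The gaps of $\omega$ are therefore exactly the $K$-coloured tiles.

### 5.3 The case $s(J)<\infty$

Write $s=s(J)$ and $s'=s(K)$.

**Necessity and uniqueness.** The sides of $\omega$ are a.s. locally finite. So every leaf separates two tiles of $\hat\omega$, at least one of which is visible. Disintegrate
$$\mathbb E\sum_{h:\,\partial h\text{ is a leaf}}\delta_{(h,\hat\omega_{h^*},\hat\omega_h)}=\lambda(dh)\,Q_h .$$
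Swapping the two sides maps $Q_h$ to $Q_{h^*}$.

The parts of $Q_h$ on which the first tile in $h$ is visible, or is a gap, have masses $s$ and $s'$ respectively. Let $\alpha_h$ and $\beta_h$ be the normalised laws of $\hat\omega_h$ on these two parts. If $s'=0$, omit the terms involving $\beta$.

By Lemma 7, the part on which the first tile in $h^*$ is visible is a product $s\,\alpha_{h^*}\otimes\hat\sigma_h$. It contains the whole part on which the first tile in $h$ is a gap. Hence $s'\le s$, and the latter part equals $s'\,\alpha_{h^*}\otimes\beta_h$.

The part on which both tiles are visible is a product with first factor $\alpha_{h^*}$. By symmetry, its second factor is proportional to $\alpha_h$. Thus
$$Q_h=(s-s')\,\alpha_{h^*}\otimes\alpha_h+s'\,\alpha_{h^*}\otimes\beta_h+s'\,\beta_{h^*}\otimes\alpha_h .\tag{9}$$

So, given everything outside a lobe $h$ of a tile of $\hat\omega$, the law of $\hat\omega_h$ is $\alpha_h$ if the tile is a gap, and $(1-s'/s)\alpha_h+(s'/s)\beta_h$ if it is visible. In particular, the lobes of a tile are conditionally independent.

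By (1), the first tiles under $\alpha_h$ and $\beta_h$ have laws $N^J_h/s$ and $N^K_h/s'$. Hence $\hat\omega$ is generated by the following branching rule, with independent choices.

* Sample the tile containing $o$ from the coloured measure $(J+K)|_{\{o\in T\}}$.
* In each unfilled lobe $h$ of a gap, place a visible tile with law $N_h^J/s$.
* In each unfilled lobe $h$ of a visible tile, place a coloured tile with law $(1-s'/s)N^J_h/s+N_h^K/s$.

This proves uniqueness.

**Existence.** Given $(J,K)$ with $s'\le s<\infty$, run this rule.

Consider successive lobes whose arcs contain a fixed point $\xi$, and send $\xi$ to $\infty$. By Lemma 5, their radii are multiplied at each step by a factor $r>1$. At least every second tile is visible, and the factors of the visible tiles are i.i.d. So the radii tend to infinity.

A point outside all closed tiles would lie in an infinite nested sequence of lobes. Their arcs would share a point of a fixed countable dense set, contradicting the previous paragraph. So the closed tiles a.s. cover $\mathbb H$.

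Now start the rule from the unrestricted measure $J+K$. The measure of a configuration with a marked ordered pair of adjacent tiles is $\lambda(dh)Q_h$, with $Q_h$ given by (9) and $\alpha,\beta$ defined by the rule. This is symmetric. As in Section 4.3, Lemma 8 shows that the packing is invariant with intensity $J+K$.

Its visible tiles satisfy (M) by construction. Every side is a side of a visible tile, so the gaps are exactly the $K$-coloured tiles.

Finally, a triangulation has $J=(1-|K|)\nu$, and $s(J)=\infty$ by Lemma 6. This gives the last assertion of Theorem 2. ∎

## 6. Proof of Theorem 3

**Completeness.** We use Thurston's horocyclic foliation [Th]. Enter a triangle through a side, at signed distance $X\ne0$ from the midpoint, counted positively to the left. Follow the horocycle centred at the left endpoint of the side if $X>0$, and at the right endpoint if $X<0$.

This arc has length $e^{-|X|}$. It reaches another side at the same signed position $X$. On entering the next triangle, the position becomes $X$ minus the shear of that side.

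The path never revisits an edge, so the positions $X_n$ form a random walk. For a.e. starting position, the walk a.s. avoids $0$. By recurrence, $\sum_n e^{-|X_n|}=\infty$. By Fubini, almost surely, for every edge and a.e. starting point on it, the path has infinite length in both directions.

Suppose that infinitely many edges meet some ball centred at $o$. By König's lemma, there is a sequence of consecutive edges $e_n$ converging to a geodesic. For large $n$, a fixed perpendicular to that geodesic meets $e_n$ at a point $p_n$. The distances $\delta_n=d(p_n,p_{n+1})$ are summable.

Consider the horocyclic arc from $q\in e_n$ to $q'\in e_{n+1}$, centred at the common endpoint of these two edges. Sending that endpoint to $\infty$ shows that its length is at most $e^{d(q,p_n)}\sinh\delta_n$. Therefore
$$d(q',p_{n+1})\le d(q,p_n)+\delta_n+e^{d(q,p_n)}\sinh\delta_n .$$

For large $n$, a chain of such arcs starting within distance $1$ of $p_n$ thus meets each later $e_m$ within distance $2$ of $p_m$. Its total length is finite. Its arcs are all shorter than $1$, so it is one of the paths above. This holds for an interval of starting points, a contradiction.

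So the edges are locally finite, and the closed triangles cover $\mathbb H$.

**Invariance.** Fix a triangle $T_0$ with lobe $h_0$. Take the initial triangle from the unrestricted measure $\nu$, and mark one of its neighbours.

The marked pair is $(gT_0,g\tau_tT_0)$, where $(g,t)$ is distributed as Haar measure times $\mu$. Here $\tau_t$ is the half-turn about the point of $\partial h_0$ at signed distance $t/2$ from the midpoint. The swap is $g\mapsto g\tau_t$, which preserves Haar measure, and the other shears are i.i.d. Lemma 8 shows that $\omega^\mu$ is invariant. Its intensity is $\nu$.

**Convergence.** Let $\vartheta$ be a rotation of order three preserving $T_0$. Let $\sigma^n$ be the law of the part in $h_0$ when the gluing starts from $T_0$ and uses $\mu_n$. Then $\omega^{\mu_n}$ has the law of
$$g\big(\{T_0\}\cup\eta_0\cup\vartheta\eta_1\cup\vartheta^2\eta_2\big).\tag{10}$$
Here $g$ follows normalised Haar measure on $\{o\in gT_0\}$, the $\eta_i$ have law $\sigma^n$, and all four are independent.

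Adding $t$ to the first shear acts on $\eta_i$ by a translation $\theta_t\in H$. So
$$\|\theta_t\sigma^n-\sigma^n\|_{TV}\le\|\mu_n*\delta_t-\mu_n\|_{TV}\to0 .$$
By compactness, every subsequence has a further subsequence along which $\sigma^n$ converges to an $H$-invariant law $\sigma$. Along it, $\omega^{\mu_n}$ converges to (10) with $\eta_i\sim\sigma$.

This limit satisfies (M), because $g\sigma$ depends only on $gh_0$. It is invariant, being a limit of invariant laws. It has intensity $\nu$, because $\omega\mapsto\sum_{T\in\omega}f(T)$ is bounded and continuous whenever $f$ is continuous with compact support. By Theorem 1, the limit is $P_\nu$. ∎

## 7. Proof of Theorem 4

Lemmas 5, 7 and 8 and Section 5.3 do not use the dimension. In $\mathbb H^d$, take $h_0$ to be the outside of the unit hemisphere, $x_a\in\mathbb R^{d-1}$, and $H=\mathrm{Isom}^+(\partial h_0)$, which is unimodular. When $s(J)<\infty$, local finiteness of the sides gives $|J|+|K|=1$ directly.

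So it suffices to prove that $N$ is finite for $d\ge3$. For compact manifolds with geodesic boundary, the corresponding bound on boundary area by volume is due to Miyamoto [Mi].

For $p\in\partial h_0$, let $u=u(p,T)\in(0,\infty]$ be the hyperbolic sine of the distance from $p$ to the other sides of $T$. A tile with $u\ge\delta$ contains a fixed open half-ball. By (2), $N(u\ge\delta)<\infty$ for every $\delta>0$.

Choose $\varepsilon>0$ so small that no point is within distance $\operatorname{arsinh}(3\varepsilon)$ of three disjoint half-spaces. This is possible because each would have visual measure greater than $1/3$.

Where $u<3\varepsilon$, the function $u$ is then locally given by a single side. In the hyperboloid model, it is locally the restriction of a linear form that is positive on all of $\partial h_0\cong\mathbb H^{d-1}$. Along geodesics this form satisfies $u''=u$, so positivity gives $|\nabla u|\le u$. Therefore
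$$\Delta\log u=(d-1)-|\nabla\log u|^2\ge d-2 .$$

For $\chi\in C_c^\infty(0,3\varepsilon)$, the vector field $\int\chi(u)\nabla\log u\,dN$ on $\partial h_0$ is $H$-invariant, hence zero. Locally in $p$, the integrand and its derivatives are bounded and supported on a set of finite $N$-measure. We may thus take the divergence under the integral:
$$0=\int\Big(\chi(u)\,\Delta\log u+u\chi'(u)\,|\nabla\log u|^2\Big)\,dN .$$

Take $\chi\ge0$ nondecreasing on $(0,\varepsilon]$, equal to $1$ on $[\delta,\varepsilon]$, and independent of $\delta$ on $[\varepsilon,\infty)$. Then
$$(d-2)\,N(\delta\le u\le\varepsilon)\le c\,N(u\ge\varepsilon)<\infty,$$
with $c$ independent of $\delta$. Letting $\delta\downarrow0$ gives $s(J)<\infty$. ∎
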